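# Tail Laws and a Quantized Phase Indicator from the Number Probability Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape of the particle-number distribution $p(m)$ of an interval in one-dimensional insulators, without perturbation theory or integrability. On any density plateau of the extended Bose-Hubbard chain with bounded site occupation, $-\log p(m)$ is bounded above and below by multiples of $m^2$ at large $|m|$, uniformly in the system size. A spectral gap alone implies only the decay $e^{-c|m|^{3/2}}$, and an explicit gapped chain shows that the exponent $3/2$ is optimal. For gapped chains with translation and reflection symmetry, the limiting distribution is never an exact Gaussian, and it determines the topological index. Mott and Haldane insulators can therefore be told apart at a single parameter point, from a size-independent number of particle counts.

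## Introduction:

Much of what distinguishes quantum phases can be seen by cutting a system in two. When the particle number is conserved, the simplest bipartite observable is the number of particles on one side. Its variance shares many scaling properties with the entanglement entropy [1], and quantum gas microscopes measure its whole probability distribution function (PDF) [2].

Contessi, Recati and Rizzi [3] showed numerically that the residuals of a Gaussian fit of this PDF trace the phase diagram of the extended Bose-Hubbard (EBH) chain. They found shifted Gaussian envelopes in the Mott insulator (MI) and the charge density wave (CDW), and a small even-odd offset in the Haldane insulator (HI). The method is empirical, and it locates phases by the contrast between different parameter points.

Analytic support for a Gaussian envelope comes from perturbation theory [4] and from the exact solution of the gapped XXZ chain [5]. Recently, imaginary-time hydrodynamics has predicted $-\log p\sim m^2$ for extensive deviations $m$ when the compressibility is finite [6]. The general concentration theorems for gapped states [7,8] have a width that grows with the subsystem. Counting statistics has also been used to separate superfluids from insulators [9] and to probe free-fermion topology [10]. The parity order is known to vanish in the HI [11,12], but it can vanish in trivial phases too.

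In this Letter we prove three results. Incompressibility implies a Gaussian envelope. A spectral gap implies a weaker, sharp $3/2$ law. Finally, the PDF of a symmetric gapped chain carries a quantized label of its phase. Complete proofs are given in the Supplemental Material.

## Model & Method:

The EBH Hamiltonian on a ring of $L$ sites is

$$H=\sum_x\Big[-t\,(b^\dagger_{x+1}b_x+\mathrm{h.c.})+\tfrac U2 n_x(n_x-1)+Vn_xn_{x+1}\Big],\qquad t>0. \tag{1}$$

Occupations are restricted to $0,\dots,q$; Ref. [3] uses $q=4$. More generally we consider $H=\sum_x h_x$, where $h_x$ acts on the sites $x,x+1$, commutes with $n_x+n_{x+1}$, and satisfies $\|h_x\|\le J$. In Theorems 2 and 3 the sites may also carry internal states, so finite-range models are included by grouping sites.

We fix an integer filling $0<\nu<q$ and work at $N=\nu L$. For an interval $A$ we set

$$M_A=N_A-\nu|A|,\qquad p_A(m)=\mathbb P(M_A=m),\qquad r_A=\min(|A|,L-|A|).$$

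We distinguish two notions of an insulator.

- **Plateau.** For translation-invariant $H$, let $f(\mu)=\lim_L L^{-1}\min\operatorname{spec}(H-\mu N)$. There is a plateau of half-width $\delta>0$ if, for some $\mu$, we have $f(\mu+s)=f(\mu)-\nu s$ for all $|s|\le\delta$.
- **Gap.** The ground state is unique in its particle-number sector and lies at least $\Delta>0$ below the rest of that sector.

Both properties survive decreasing the parameter, so we assume $\delta\le J/q$ and $\Delta\le J$.

Our main tool is a Lieb-Schultz-Mattis twist with an imaginary angle, used as in Agmon's decay estimates [13]. Let $D=\sum_x\omega_x(n_x-\nu)$, where the real weights change by at most one across each bond and change on at most $b$ bonds. If $H\psi=E\psi$ and $\phi=e^{\theta D}\psi$ with $|\theta|\le 1/q$, then (Sec. S1)

$$\langle\phi|(H-E)|\phi\rangle\le bJq^2\theta^2\,\langle\phi|\phi\rangle. \tag{2}$$

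To study a deviation of size $m>0$, we choose

$$\omega_x=\max\{\ell-\operatorname{dist}(x,A),0\},\qquad \ell=\lceil m/2q\rceil. \tag{3}$$

Then $b\le2\ell$. The difference $D-\ell M_A=\sum_{x\notin A}\omega_x(n_x-\nu)$ takes values in an interval that contains zero and has length at most

$$q\ell(\ell-1)\le \ell m/2. \tag{4}$$

A deviation of order $m$ in the particle number thus forces a deviation of order $m^2$ in $D$.

## Gaussian envelope for incompressible phases:

**Theorem 1.** *Let $H$ be translation invariant, with a plateau of half-width $\delta$ around $\mu$.*

*(a) There is $m_0=m_0(q,J,\delta,\mu)$ such that, for every $L$, every ground state with $N=\nu L$, every interval $A$ and every $m\ge0$,*

$$\mathbb P(|M_A|\ge m_0+m)\le 2\exp\Big(-\frac16\sqrt{\frac{\delta}{J}}\;\frac{m^2}{q^{3/2}}\Big). \tag{5}$$

*(b) For the model (1) there are constants $C,c,r_0>0$, independent of $L$ and $A$, such that*

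$$p_A(m)\ge e^{-C(1+m^2)}\qquad\text{whenever } r_A\ge r_0,\ |m|\le c\,r_A. \tag{6}$$

Hence $-\log p_A(m)$ is of exact order $m^2$, from a fixed threshold up to extensive deviations. The theorem needs neither a neutral gap nor a unique ground state. It applies equally to MI, HI and CDW plateaus, however weak the interaction. Read in reverse, it shows that a PDF whose width grows without bound with $L$ rules out a plateau.

## Non-Gaussian tails for gapped phases:

It is natural to expect the same envelope from a spectral gap. This expectation is false.

**Theorem 2.** *(a) If $H$ has a gap $\Delta$, with or without translation invariance, then for every interval $A$ and every $m\ge 0$,*

$$\mathbb P\big(|M_A-\langle M_A\rangle|\ge m\big)\le4\exp\Big(-\frac14\sqrt{\frac\Delta J}\,\Big(\frac mq\Big)^{3/2}\Big). \tag{7}$$

*(b) The exponent $3/2$ is optimal. The Hamiltonian $H_\star$ below has a unique ground state and a gap of at least $3$ on the whole Hilbert space. For $A=\{1,\dots,|A|\}$ and integers $m\ge1$ with $2m+14\le r_A$, its ground state satisfies*

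$$\mathbb P(M_A=0)\ge\tfrac34,\qquad \mathbb P(M_A\ge m)\ge e^{-Cm^{3/2}}, \tag{8}$$

*where $C$ is an absolute constant.*

The example has $q=2$ and $\nu=1$. Let $s_x=(n_x-1)^2$, and let $S_x$ exchange the sites $x$ and $x+1$. Then $H_\star=H_0-\Gamma$, with

$$\begin{aligned}
H_0&=\sum_x s_xs_{x+1}(1-S_x)+4\sum_x(s_x-s_{x+1})^2+4s_0,\\
\Gamma&=\sum_x\big[(s_{x-1}-s_{x+2})^2+\delta_{x,0}\big]\big(|02\rangle\langle11|+|11\rangle\langle02|\big)_{x,x+1}.
\end{aligned} \tag{9}$$

Grouping sites in threes puts it in the class of part (a). That part and the first inequality in (8) show that $\langle M_A\rangle$ stays bounded, so the centering is immaterial.

The bulk of (9) sits at coexistence between a Mott state and a fluid of pairs. A defect at the origin selects the Mott state and nucleates virtual bubbles of the fluid. Keeping a bubble for an imaginary time $T$ costs an action of order $T$. Moving $m$ particles across it costs $m^3/T$, as for the current of the symmetric exclusion process [14]. The optimum is $T\sim m^{3/2}$. Section S5 turns this picture into a proof. The bulk compressibility is infinite, so the example is consistent with the proviso of Ref. [6].

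## Reading the phase from the PDF:

We now consider a translation-invariant $H$ that is also invariant under the reflection $x\mapsto1-x$. Suppose that, for some $\mu$ and along a sequence $L\to\infty$, the operator $H-\mu N$ has a unique ground state, with $N=\nu L$ and gap at least $\Delta$. Passing to a subsequence, we may assume that all local probabilities converge.

The phases are labelled by Tasaki's index $\sigma=\pm1$, the sign of the expectation value of a long local twist operator [15]. It equals $+1$ for the product state $|11\cdots1\rangle$ and $-1$ for the AKLT state, which represent the MI and the HI respectively.

**Theorem 3.** *As $r_A\to\infty$, the PDF $p_A$ converges in $\ell^1$ to a distribution $p$ with the following properties.*

*(a) It is the law of $X+X'$, where $X$ and $X'$ are independent copies of a symmetric random variable with all exponential moments finite. The values of $X$ lie in $\mathbb Z$ if $\sigma=+1$, and in $\mathbb Z+\frac12$ if $\sigma=-1$.*

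*(b) Let $k$ be the least integer $k\ge0$ with $\sum_m(-1)^m m^k p(m)\ne0$. Then $k$ is even and*

$$\sigma=(-1)^{k/2}. \tag{10}$$

*(c) The distribution $p$ is not proportional to $e^{-\beta m^2}$ for any $\beta>0$.*

*(d) If two such limits $p_\pm$ have $\sigma=\pm1$ and satisfy $\sum_m p_\pm(m)e^{2\pi m}\le B$, then $\|p_+-p_-\|_1\ge4B^{-11}$. Consequently, once $r_A$ is large enough, $\sigma$ can be inferred from a number of measurements of $N_A$ that depends only on $q$, $J/\Delta$ and the desired confidence.*

The variable $X$ is the charge displaced across one cut. Its construction follows Aizenman, Goldstein and Lebowitz [16], and the picture of independent cuts appears in Refs. [4,5]. The new point is that the tail bound (7) makes the generating function entire, so that the index can be recovered from $p$ alone.

Part (b) completes the parity criterion. The AKLT chain has $X=\pm\frac12$ and $k=2$. Two decoupled AKLT chains counted together also have vanishing parity, but $k=4$ correctly identifies them as trivial.

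Part (b) also explains the even-odd offset seen in Ref. [3]. In the HI, even and odd counts are exactly equally likely in the limit. If $\log p$ is fitted by two centered parabolas of common curvature $\beta$, the odd one must therefore be raised by

$$\log\Big(\sum_{m\ \rm even}e^{-\beta m^2}\Big/\sum_{m\ \rm odd}e^{-\beta m^2}\Big),$$

with no free parameter.

Part (c) gives the residual method a rigorous basis: in a symmetric gapped phase, the Gaussian fit cannot become exact on every fitting window. The symmetry assumption matters, since the symmetry-broken XXZ chain has an exactly Gaussian PDF on long even intervals [5].

## Conclusions:

Incompressibility forces a Gaussian envelope on the number distribution, whereas a gap guarantees exactly the exponent $3/2$. In symmetric gapped phases, the deviation from a Gaussian contains the topological index, which can be read without scanning a transition.

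These theorems take the plateau or the gap as a hypothesis. For the location of the corresponding regions in the $(U,V)$ plane one still relies on numerical work such as Ref. [17]. The constant in Theorem 3(d) establishes size independence but is too small to guide an experiment. We have not treated unbounded occupations or the scaling of the residuals at the superfluid transition. It also remains open whether the $3/2$ law can be attained without a defect.

## SUPPLEMENTAL MATERIAL

### S1. Energy of the tilted state

Write $\mathrm{ad}_DY=[D,Y]$. Taking the real part of $\langle\phi|e^{\theta D}He^{-\theta D}|\phi\rangle=E\langle\phi|\phi\rangle$ gives

$$\langle\phi|(H-E)|\phi\rangle=-\sum_x\big\langle\phi\big|\big(\cosh(\theta\,\mathrm{ad}_D)-1\big)h_x\big|\phi\big\rangle .$$

On operators that are supported on the bond $(x,x+1)$ and conserve its particle number, $\mathrm{ad}_D$ acts as $(\omega_{x+1}-\omega_x)[\,n_{x+1}-q/2,\ \cdot\ ]$. This map preserves that class of operators and has norm at most $q$. It vanishes except on at most $b$ bonds. Each of those contributes at most $J(\cosh q\theta-1)\langle\phi|\phi\rangle\le Jq^2\theta^2\langle\phi|\phi\rangle$, which proves (2).

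### S2. Gaussian upper bound

*Energy cost of a number deviation.* For a proper interval $I$, let $H_I$ be the sum of its interior bond terms. A ring made of $n$ copies of $I$ differs from $n$ decoupled copies by $n$ bonds. Letting $n\to\infty$ gives, for every $\mu'$,

$$\big|\min\operatorname{spec}(H_I-\mu'N_I)-|I|f(\mu')\big|\le J.$$

For the ring itself the same estimate holds with $2J$.

Put $K_I=H_I-\mu N_I-|I|f(\mu)$ and $K=H-\mu N-Lf(\mu)$. The choices $\mu'=\mu\pm\delta$ give $K_I\ge\pm\delta M_I-J$. Since $K_I$ commutes with $M_I$, we get $K_I\ge\delta|M_I|-J$. Similarly, $K\ge\delta|N-\nu L|-2J$. Cutting the ring into $I$ and its complement now yields

$$K\ge\delta|M_I|-4J, \tag{S1}$$

which also holds when $I$ is the whole ring.

*Energy of the ground state.* The lowest eigenvalue of $K$ is at most $2J$. It is therefore attained at a particle number $N'$ with $|N'-\nu L|\le4J/\delta$.

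Let $\varphi$ be a normalized ground state with $j<\nu L$ particles and energy $E_j$. Define $a_x^\dagger=\sum_{n<q}|n+1\rangle\langle n|_x$. At least $L-j/q\ge L/q$ sites are not full, so $\sum_x\|a_x^\dagger\varphi\|^2\ge L/q$. On the other hand,

$$\sum_x\langle a_x^\dagger\varphi|(H-E_j)|a_x^\dagger\varphi\rangle=\sum_x\langle a_x^\dagger\varphi|[H,a_x^\dagger]\varphi\rangle\le4JL.$$

Hence $E_{j+1}\le E_j+4Jq$. The same argument with $a_x$ gives $E_{j-1}\le E_j+4Jq$ for $j>\nu L$. A ground state $\psi$ with $N=\nu L$ thus has $K$-eigenvalue at most

$$\varepsilon=2J+\frac{4J}\delta\,(4Jq+|\mu|).$$

We set $m_0=(\varepsilon+4J)/\delta$.

*Tail estimate.* For the weights (3), $D$ is the sum of $M_I$ over the $\ell$ neighbourhoods $I=\{x:\operatorname{dist}(x,A)\le j\}$, $0\le j<\ell$. Averaging (S1) over them gives $K\ge\pm\delta D/\ell-4J$. Combining this with (2), for $0\le\theta\le1/q$,

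$$\frac{d}{d\theta}\log\langle e^{2\theta D}\rangle=2\,\frac{\langle\phi|D|\phi\rangle}{\langle\phi|\phi\rangle}\le2\ell m_0+\frac{4\ell^2Jq^2\theta^2}{\delta}.$$

We integrate in $\theta$, as in Herbst's argument [18]. By (4), the event $M_A\ge m_0+m$ implies $D\ge\ell m_0+\ell m/2$. Markov's inequality gives

$$\mathbb P(M_A\ge m_0+m)\le\exp\Big(-\theta\ell m+\frac{4\ell^2Jq^2\theta^3}{3\delta}\Big).$$

For $m\ge q$ we have $m/2q\le\ell\le m/q$. Choose $\theta=\sqrt{\delta/4qJ}$, which is less than $1/q$. The exponent is then at most $-\frac23\theta\ell m\le-\theta m^2/3q$. Replacing $D$ by $-D$ treats the lower tail. For $m<q$, the right side of (5) exceeds one. This proves Theorem 1(a). ∎

### S3. Gaussian lower bound

The off-diagonal elements of (1) in the occupation basis are nonpositive, and each allowed hop has modulus at least $t$. By the Perron-Frobenius theorem, the ground state $\psi$ at $N=\nu L$ is unique and positive. Below, $C_1,C_2$ do not depend on $L$, $A$ or $m$.

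Let $W$ consist of the $w$ sites on each side of one end of $A$, where $w<r_A$. Consider the event

$$G=\{|M_W|\le w/3,\ |M_{A\setminus W}|\le w/3\}.$$

By (5), $\mathbb P(G)\ge\frac12$ once $w$ exceeds a constant $w_0$. Take $w=\max(w_0,3|m|)$, which is allowed under the conditions in (6).

Since $N$ is fixed, $G$ depends only on the configuration $\xi$ outside $W$. Each $\xi\in G$ has a completion $\zeta(\xi)$ inside $W$ with $M_A=m$. Indeed, the excess required in each half of $W$ has modulus at most $w$, and $1\le\nu\le q-1$.

*Rearranging the window.* Represent each site by $q$ slots, each empty or filled. Odd-even transposition sort packs the particles of $W$ to the left in $2qw$ rounds of disjoint adjacent swaps [19]. Splitting each round into even and odd bonds gives two layers of single hops on disjoint bonds. Sorting and then unsorting connects any two configurations $\zeta,\zeta'$ of equal particle number in $T=8qw$ layers.

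The matrix $2wJ-H_W$ has nonnegative entries. For a layer of $j\le w$ hops, the order-$j$ term of its exponential series contains $j!$ orderings, each of weight at least $t^j/j!$. The corresponding entry of $e^{-H_W}$ is therefore at least $e^{-2wJ}t^j$. Multiplying over the layers gives

$$\langle\zeta|e^{-TH_W}|\zeta'\rangle\ge e^{-C_1w^2}.$$

*Decoupling the outside.* Let $H_o$ be the sum of the bond terms interior to the complement of $W$. Dropping the hops across the two ends of $W$ gives the entrywise inequality $e^{-TH}\ge e^{-2JT}e^{-TH_W}e^{-TH_o}$. Put $\Phi=e^{-TH_o}\psi$. Since $\psi=e^{TE}e^{-TH}\psi$,

$$\psi(\zeta(\xi),\xi)\ge e^{T(E-2J)-C_1w^2}\sum_{\zeta'}\Phi(\zeta',\xi).$$

Squaring and summing over $\xi\in G$ gives

$$p_A(m)^{1/2}\ge e^{T(E-2J)-C_1w^2}\,\|1_G\Phi\|. \tag{S2}$$

Let $\psi_G=1_G\psi$. Only three bond terms can fail to commute with $1_G$, so

$$\langle\psi_G|(H-E)|\psi_G\rangle=\langle\psi_G|[H,1_G]\psi\rangle\le6J.$$

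Also $\|H-H_o\|\le(2w+1)J$. The mean of $H_o$ in the normalized state $\psi_G$ is thus at most $E+(2w+13)J$. Positivity and Jensen's inequality give

$$\|1_G\Phi\|\ge\langle\psi_G|e^{-TH_o}|\psi_G\rangle\ge\tfrac12e^{-T[E+(2w+13)J]}.$$

The extensive energy $E$ cancels in (S2), leaving $p_A(m)\ge e^{-C_2w^2}$. This proves Theorem 1(b). ∎

### S4. Tail bound from the gap

The vector $\phi=e^{\theta D}\psi$ stays in the sector of $\psi$. The gap therefore bounds the left side of (2) from below by $\Delta\operatorname{Var}(e^{\theta D})$. With $v=bJq^2/\Delta$ and $Z(\theta)=\langle e^{\theta(D-\langle D\rangle)}\rangle$, we obtain

$$(1-v\theta^2)\,Z(2\theta)\le Z(\theta)^2,\qquad \operatorname{Var}D\le v, \tag{S3}$$

where the second inequality follows from the first as $\theta\to0$.

We iterate the first inequality in the manner of Aida and Stroock [18,20], starting at $|\theta|=1/(2\sqrt v)\le1/q$. Since $Z(\theta/2^j)^{2^j}\to1$ as $j\to\infty$,

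$$Z(\pm v^{-1/2})\le\prod_{j\ge0}\big(1-4^{-j-1}\big)^{-2^j}\le e^{2/3}<2.$$

Hence $\mathbb P(|D-\langle D\rangle|\ge u)\le4e^{-u/\sqrt v}$.

Now take the weights (3) and $b=2\ell$. By (4), $|M_A-\langle M_A\rangle|\ge m$ implies $|D-\langle D\rangle|\ge\ell m/2$. Finally,

$$\frac{\ell m}{2\sqrt v}=\frac m{2q}\sqrt{\frac{\ell\Delta}{2J}}\ge\frac14\sqrt{\frac\Delta J}\Big(\frac mq\Big)^{3/2}.$$

This proves Theorem 2(a). ∎

### S5. Optimality of the exponent 3/2

*The gap.* Let $n_w=\sum_x(s_x-s_{x+1})^2$ count the domain walls. Each wall enables at most two moves of $\Gamma$, and the defect adds at most one. The row sums of the nonnegative symmetric matrix $\Gamma$ are thus at most $2n_w+1$. The Schur test gives $\Gamma\le2n_w+1$ as operators, and so $H_\star\ge2n_w+4s_0-1$.

Every configuration other than $\Omega=|11\cdots1\rangle$ has $n_w\ge2$ or $s_0=1$. Therefore

$$H_\star\ge3-4|\Omega\rangle\langle\Omega|,\qquad \langle\Omega|H_\star|\Omega\rangle=0.$$

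By the min-max principle, the ground energy satisfies $-1\le E\le0$ and the next eigenvalue is at least $3$. The same inequality gives $|\langle\Omega|\psi\rangle|^2\ge\frac34$. In particular $N=L$ and $\mathbb P(M_A=0)\ge\frac34$. The off-diagonal elements of $H_\star$ are nonpositive, so we may take $\psi\ge0$.

*Creating a bubble.* Let $r$ be the least odd integer with $r\ge\max(2m,13)$, and put $\Lambda=\{-r+1,\dots,r\}$. Let $\eta_*$ be the configuration equal to $0202\cdots02$ on $\Lambda$ and to $1$ elsewhere. It is reached from $\Omega$ by $r$ moves of $\Gamma$, the first at the defect and the others at the walls.

Along this path, the diagonal elements of $H_\star-E$ are at most $2r+12$. The eigenvalue equation shows that each move reduces the amplitude by at most this factor. Hence $\psi(\eta_*)\ge\frac12(2r+12)^{-r}$.

On the configurations with $s_x=1$ exactly on $\Lambda$, we have $H_0=12-\mathcal L$. Here $\mathcal L$ generates the symmetric exclusion process of $r$ pairs on $2r$ sites, with jump rate one. Let $P_T$ be its law at time $T$, started from $\eta_*$. Since $e^{-TH_\star}\ge e^{-TH_0}$ entrywise and $E\ge-1$,

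$$\psi(\eta)\ge\tfrac12(2r+12)^{-r}e^{-13T}P_T(\eta). \tag{S4}$$

*Transport across the bubble.* Relabel $\Lambda$ as $1,\dots,2r$. Let $\rho_x\in\{0,1\}$ be the pair occupation, and let $z_x=\sum_{y>x}\rho_y$. Then $z_0=r$, $z_{2r}=0$ and $M_A=2z_r-r$.

Consider the biased process with right and left jump rates $a_\pm=e^{\pm\alpha}$, where $\alpha=r^{-1/2}$. We use Gärtner's transform [21]. Its generator maps $e^{-2\alpha z_x}$ to $(a_+-a_-)(\rho_{x+1}-\rho_x)e^{-2\alpha z_x}$. It follows that $u_x(T)=\mathbb E\,e^{-2\alpha z_x}$ obeys the closed equation

$$\dot u_x=a_+(u_{x-1}-u_x)+a_-(u_{x+1}-u_x),\qquad 0<x<2r.$$

The function

$$e^{-2\alpha r}+e^{2\alpha(x-2r)}+e^{\alpha x-(a_++a_--2)T}$$

solves the same equation. It dominates $u$ at $T=0$ and at $x=0,2r$, so by the maximum principle it dominates $u$ everywhere.

Take $T=3r^{3/2}$. Since $a_++a_--2\ge\alpha^2$, we get $u_r(T)\le3e^{-2\alpha r}$. By Markov's inequality, the biased process has $z_r\le3r/4$ with probability at most $3e^{-\sqrt r/2}\le\frac12$.

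Let $R_\pm$ count the available right and left jumps. The likelihood ratio of a biased path to an unbiased one is

$$\exp\Big(\alpha\times\text{net displacement}-\int_0^T\big[(a_+-1)R_++(a_--1)R_-\big]\,ds\Big).$$

The net displacement is at most $r^2$. Since $|R_+-R_-|\le1$, the integrand is at least $-\sinh\alpha\ge-2\alpha$. The ratio is therefore at most $e^{r^{3/2}+6r}$, and

$$P_T(z_r>3r/4)\ge\tfrac12e^{-r^{3/2}-6r}.$$

This event contains at most $4^r$ configurations, and each has $M_A>r/2\ge m$. Summing (S4) over them and applying the Cauchy-Schwarz inequality gives

$$\mathbb P(M_A\ge m)\ge\exp\big(-80r^{3/2}-O(r\log r)\big).$$

Since $r\le2m+11$, this proves Theorem 2(b). ∎

### S6. Structure of the limiting PDF

We use the exponential clustering theorem [22]. For a unique, uniformly gapped ground state of a bounded finite-range Hamiltonian, connected correlations of local observables decay exponentially with distance, uniformly in $L$.

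The limiting law of $(n_x)_{x\in\mathbb Z}$ is therefore mixing, and hence ergodic, under the shift $\tau$. It is also reflection invariant. Translation invariance gives $\langle M_A\rangle=0$, and the bound (7) passes to the limit.

*The charge at one cut.* Put $Q_j=M_{(0,j]}$ for $j\ge0$ and $Q_j=-M_{(j,0]}$ for $j<0$. By (7), these variables are bounded in $L^2$. Let $X$ be a weak limit point of $-\ell^{-1}\sum_{j=1}^\ell Q_j$.

Since $Q_j\circ\tau=Q_{j+1}-Q_1$, telescoping gives $X\circ\tau-X=Q_1$. Thus $Q_j=X\circ\tau^j-X$ for all $j$, and $\mathbb EX=0$. By the mean ergodic theorem,

$$X^{(\ell)}:=-\frac1{2\ell+1}\sum_{|j|\le\ell}Q_j\longrightarrow X\quad\text{in }L^2.$$

Reflection sends $Q_j$ to $-Q_{-j}$, so $X$ is symmetric. Jensen's inequality, (7) and Fatou's lemma show that all its exponential moments are finite.

Because $Q_1$ is an integer, $e^{2\pi iX}$ is shift invariant, and hence constant. By symmetry the constant is $\pm1$. Moreover,

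$$e^{2\pi iX^{(\ell)}}=\exp\Big(2\pi i\sum_{y=-\ell+1}^{\ell}\frac{y+\ell}{2\ell+1}(n_y-\nu)\Big)$$

is the adjoint of the twist operator of Ref. [15]. The constant is therefore $\sigma$.

*Proof of (a).* On the ring, let $A=(x,y]$ with $r_A>2\ell$, and let $X_x^{(\ell)}$ be the translate of $X^{(\ell)}$ to the cut $x$. Then

$$M_A-X_y^{(\ell)}+X_x^{(\ell)}=\frac1{2\ell+1}\sum_{|j|\le\ell}M_{(x+j,\,y+j]}.$$

The sum on the right is an operator $D$ with mean zero and $b\le4\ell+2$. By (S3), the right side has variance $O(1/\ell)$, uniformly in $L$ and $A$.

At fixed $\ell$, clustering makes $X_x^{(\ell)}$ and $X_y^{(\ell)}$ independent as $r_A\to\infty$. Letting $\ell\to\infty$ afterwards gives

$$\langle e^{i\theta M_A}\rangle\longrightarrow\chi(\theta)=g(\theta)^2,\qquad g(\theta)=\mathbb E\,e^{i\theta X}.$$

For integer-valued variables, this implies convergence of the PDF in $\ell^1$.

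*Proof of (b).* The function $g$ is entire and even, and $g(\theta+2\pi)=\sigma g(\theta)$. Hence $g(\pi+s)=\sigma g(\pi-s)$. The order of vanishing of $g$ at $\pi$ is thus even for $\sigma=+1$ and odd for $\sigma=-1$. The integer $k$ is the order of vanishing of $\chi=g^2$ at $\pi$, which gives (10).

*Proof of (c).* Every complex zero of $\chi=g^2$ has even order. By Jacobi's triple product, $\sum_me^{-\beta m^2+i\theta m}$ has a simple zero at $\theta=\pi+i\beta$. The two functions cannot be proportional.

*Proof of (d).* Let $g_\pm$ correspond to $p_\pm$, and put $u=g_++g_-$. Then $u$ has period $4\pi$ and

$$\chi_+(\theta)-\chi_-(\theta)=u(\theta)\,u(\theta+2\pi).$$

On the strip $0\le\operatorname{Im}\theta\le2\pi$ we have $|u|\le2\sqrt B$, while symmetry gives $u(i\pi)\ge2$. The function $F=\log(2\sqrt B/|u|)$ is thus nonnegative and superharmonic on the strip. Using the Poisson kernel of the strip,

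$$\tfrac12\log B\ge F(i\pi)\ge\int_{\mathbb R}\frac{F(\theta)\,d\theta}{4\pi\cosh(\theta/2)}\ge\frac{\bar F}{\cosh\pi},$$

where $\bar F$ is the mean of $F$ over $[-2\pi,2\pi]$. Since $\cosh\pi<12$, we get $\bar F\le6\log B$. The mean of $\log|\chi_+-\chi_-|$ is then at least $\log4-11\log B$. Therefore

$$\|p_+-p_-\|_1\ge\sup_{\theta\in\mathbb R}|\chi_+-\chi_-|\ge4B^{-11}.$$

By (7), $B$ can be chosen in terms of $q$ and $J/\Delta$. The argument above separates the two classes of all laws of the form described in (a) that obey the moment bound $B$.

Let $\hat p$ be the histogram of $N_S$ independent counts, and assign it to the nearer class. The answer is correct whenever $\|\hat p-p\|_1<2B^{-11}$. For large $r_A$ we have $\|p_A-p\|_1\le B^{-11}$. Again by (7),

$$\mathbb E\|\hat p-p_A\|_1\le N_S^{-1/2}\sum_m\sqrt{p_A(m)}\le C\,N_S^{-1/2},$$

with $C$ depending only on $q$ and $J/\Delta$. The error probability is thus at most $CB^{11}N_S^{-1/2}$. This completes the proof of Theorem 3. ∎
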